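# Blind information reconciliation in a fixed number of rounds for quantum key distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the reconciliation of two $n$-bit sifted keys in $r$ rounds when the quantum bit error rate $q$ is unknown. For fixed $r$, blind protocols with preset increments exceed the Slepian–Wolf limit $nh(q)$ by $\Omega(n)$ bits. Reconciling block by block and re-estimating $q$ reduces the exponent of this excess to $2^{r-1}/(2^r-1)$. We construct a protocol with excess $O(n^{\theta_r}(\log n)^{1-\theta_r})$, where $\theta_r=\frac12+\frac{3}{4^r+2}$. This exponent is strictly smaller for every $r\ge3$, and the guarantee holds for arbitrarily placed errors. We also prove that the optimal two-round excess is $\Theta(n^{2/3}(\log n)^{1/3})$. Polar codes attain this optimum in polynomial time, while the improved protocol for $r\ge3$ uses exhaustive decoding.

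## I. Introduction

The quantum phase of quantum key distribution (QKD) leaves Alice and Bob with $n$-bit sifted keys that differ in a fraction $q$ of the positions, the quantum bit error rate (QBER). Information reconciliation removes these differences by public discussion, and the disclosed bits are later deducted from the secret key. About $nh(q)$ bits are necessary, where $h$ is the binary entropy [1]. We call whatever is disclosed beyond this amount the *excess*. When $q$ is known, a single message achieves an excess of order $\sqrt n$ at fixed error probability [2].

In deployed systems the QBER fluctuates, and blind protocols work without knowing it. Alice discloses redundancy in increments until Bob reports success. The method was developed for low-density parity-check (LDPC) codes [3]. Kiktenko, Malyshev and Fedorov [4] adapted it to polar codes, and showed numerically that this improves the trade-off between efficiency and the number of rounds under strong fluctuations.

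If the number of rounds may grow with $n$, a small excess is known to be achievable [5–7]. In particular, Sarvotham, Baron and Baraniuk [7] reach $O(\sqrt n)$ at fixed error probability by choosing the rate of each block from the errors found in earlier blocks. With $r$ blocks, this stagewise method gives the exponent $\varphi_r=2^{r-1}/(2^r-1)$, familiar from batched bandits [8]. It is the best fixed-round guarantee that we know of. Estimating the QBER from sparse syndromes has also been studied [9, 10].

We show that the stagewise exponent is optimal for two rounds and is not optimal for any larger number of rounds. Our protocol measures the QBER precisely while learning very little about where the errors are. It does so through hashed parities of the cycles of a slightly supercritical random graph. The exponents of the excess compare as follows.

| Rounds $r$ | 2 | 3 | 4 | 5 |
|---|---|---|---|---|
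| Preset increments [3, 4] | 1 | 1 | 1 | 1 |
| Stagewise, $\varphi_r$ | 2/3 | 4/7 | 8/15 | 16/31 |
| This work, $\theta_r$ | 2/3 (optimal) | 6/11 | 22/43 | 86/171 |

For $r\ge3$, the stagewise scheme needs $2r-2$ rounds to reach an exponent as small as $\theta_r$.

## II. Stagewise blind reconciliation

Fix $0<a<b<1/2$, $r\ge2$ and $c\ge1$, and put $\varepsilon=n^{-c}$. Constants may depend on $a,b,r,c$, and $n$ is assumed large. Logarithms are binary unless written $\ln$.

Alice holds $\mathbf x$ and Bob holds $\mathbf y=\mathbf x\oplus\mathbf e$. Under $P_q$, the key $\mathbf x$ is uniform and $\mathbf e$ has independent Bernoulli($q$) entries. The parties share public coins. A *random parity* is an inner product modulo 2 with a fresh uniform public vector. Two distinct strings agree on $k$ random parities with probability $2^{-k}$.

An $r$-round protocol consists of $r$ messages from Alice separated by $r-1$ replies from Bob. Each message belongs to a prefix-free set determined by the coins and the earlier messages. Let $L$ be the total number of bits sent, and $L_A$ the number sent by Alice. A protocol is *admissible* if Bob outputs $\mathbf x$ with probability at least $1-\varepsilon$ under every $P_q$ with $q\in[a,b]$. Its excess is

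$$W=\sup_{q\in[a,b]}\big(\mathbb E_qL-nh(q)\big),$$

so its mean efficiency satisfies $f=\mathbb E_qL/(nh(q))\le1+W/(nh(q))$.

To cover fluctuations within a key we use a second guarantee. A protocol has *pointwise excess* $W$ if, for all $\mathbf x,\mathbf y$ at Hamming distance $w\in[an,bn]$, with probability at least $1-\varepsilon$ Bob outputs $\mathbf x$ and $L\le nh(w/n)+W$. A standard permutation argument gives both guarantees at once.

**Lemma 1.** *Let $0<a'<a$ and $b<b'<1/2$. Suppose that $L=O(n)$ always, and that the joint law of $L$ and the success event depends on the keys only through $\mathbf e$. Suppose also that for every multiple $q$ of $1/n$ in $[a',b']$, the protocol succeeds with $L\le nh(q)+W$ except with $P_q$-probability $O(n^{-c-3})$, where $W\geq0$. After a public random permutation of the positions, the protocol is admissible, has pointwise excess $W$, and has excess at most $W+1$.*

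*Proof.* A permuted pattern of weight $w$ has the law of $P_{w/n}$ conditioned on weight $w$. This weight is the mode of the binomial distribution, so it has probability at least $1/(n+1)$. The failure probability is therefore $O(n^{-c-2})$ for every pattern with $w/n\in[a',b']$. Under $P_q$ with $q\in[a,b]$, the ratio $w/n$ leaves $[a',b']$ with probability $e^{-\Omega(n)}$. Finally, $\mathbb E_qh(w/n)\le h(q)$ by concavity. ∎

Since $a$ and $b$ are arbitrary, we will check the hypothesis of Lemma 1 with $[a,b]$ written in place of $[a',b']$.

**Lemma 2.** *Put $s=n^{3/5}$. Every admissible protocol satisfies $P_q(L_A\le nh(q)-2s)\le2\varepsilon$ for all $q\in[a,b]$.*

*Proof.* Fix $\mathbf y$ and all coins. Bob's output is determined by the concatenation of Alice's messages, so runs with $L_A\le nh(q)-2s$ have at most $2^{nh(q)-2s+1}$ possible outputs. By Hoeffding's inequality, $P_q(\mathbf e)\le2^{-nh(q)+s}$ except with probability $e^{-\Omega(n^{1/5})}$. The event in question thus has probability at most $\varepsilon+e^{-\Omega(n^{1/5})}+2^{1-s}$. ∎

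Lemma 2 limits the protocols of Refs. [3, 4], whatever codes they use. In syndrome form and with at most $r$ rounds, their $L_A$ takes at most $r$ preset values. These values avoid some open interval $(u,v)\subset[nh(a),nh(b)]$ of length at least $n(h(b)-h(a))/(r+1)$. Choose $q$ with $nh(q)=u+2s$. Then $L_A\ge v$ with probability at least $1-2\varepsilon$, and hence

$$W\ge\frac{h(b)-h(a)}{r+1}\,n-o(n).\tag{1}$$

The stagewise method [7] avoids this loss by letting Bob report an estimate of $q$. We give a polar version, using the following theorem of Guruswami, Riazanov and Ye [11]. For every $\alpha>0$ there are a kernel size and an $\alpha'>0$ with this property: for every binary symmetric channel BSC($q'$) and every sufficiently large power $m$ of the kernel size, there is a linear polar code of length $m$ with at most $mh(q')+m^{1/2+\alpha}$ parity checks and block error probability at most $\exp(-m^{\alpha'})$. The code is constructed and decoded in polynomial time.

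*Step 0.* Put $\nu=\lceil A\log n\rceil$ for a large constant $A$, $N=n/\nu$ and $a_j=\varphi_r(2-2^{1-j})$, so that $a_r=1$. Block $j<r$ has $\lceil\nu N^{a_j}\rceil$ bits, and block $r$ is the rest of the key. Alice discloses block 1.

*Step 1.* For $j=2,\dots,r$, Bob uses the errors found in block $j-1$ to announce a bound $q_+\le b$ with $0\le q_+-q=O(N^{-a_{j-1}/2})$.

*Step 2.* Block $j$ is cut into $O(\log n)$ pieces of permitted lengths, each at least $\sqrt n$, and a remainder of $O(\sqrt n)$ bits. Alice sends the remainder, the syndromes of the pieces for the codes designed for BSC($q_+$), and $\nu$ random parities of the block.

*Step 3.* For each multiple $q'$ of $1/n$ in $[a,q_+]$, Bob adds independent noise that would raise a QBER of $q'$ to $q_+$. He shifts each piece by a uniformly chosen word with Alice's syndrome, decodes, and shifts back. He keeps a result that matches the random parities.

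**Proposition 1.** *This protocol runs in polynomial time and is admissible. Its excess and pointwise excess are $O(n^{\varphi_r}(\log n)^{1-\varphi_r})$.*

*Proof.* The bound in Step 1 holds except with probability $O(n^{-c-3})$, by Hoeffding's inequality. In the trial $q'=q$, the decoder sees a uniform codeword through exactly BSC($q_+$), so it succeeds with overwhelming probability. The random parities reject the at most $n$ wrong results except with probability $n2^{-\nu}$.

Block 1 costs $O(\nu N^{\varphi_r})$ bits. Block $j\ge2$ contributes an excess of $O(\nu N^{a_j-a_{j-1}/2}+n^{1/2+\alpha}\log n)$, and $a_j-a_{j-1}/2=\varphi_r$. Take $\alpha<\varphi_r-1/2$ and apply Lemma 1. ∎

The drawback of this method is the price of its estimates. If $q$ is known to within $\Delta$, reconciling $m$ bits wastes about $m\Delta$ bits and gives accuracy $m^{-1/2}$. Every error in the block is located, although only the number of errors matters for the next round.

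## III. Cycle-parity-based blind reconciliation

Let $G$ be a graph whose edges are assigned to distinct key positions. For a string $\mathbf z$, let $S(\mathbf z)$ be the list of its parities on a fixed basis of the cycle space of $G$. The map $S$ is linear, and $S(\mathbf e)$ determines the error parity of every cycle. Write $P_q(\sigma\mid G)$ for the probability that $S(\mathbf e)=\sigma$, and $H_q(G)$ for the entropy of this distribution.

The following lemma, proved in Sec. IV A, supplies the graphs that we use. We call them *probes*.

**Lemma 3.** *There is an integer $C=C(a,b)$ with the following property. Let $N\to\infty$, $N^{-1/8}\le t=o(1)$ and $\Delta=o(t)$. For every interval $I=[q_-,q_+]\subset[a,b]$ of length at most $\Delta$, there are a random graph $G$ and an estimator $\hat q=\hat q(G,S(\mathbf e))$, defined from $N,t,I$ alone, such that:*

1. *$G$ always has at most $CN$ edges.*
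2. *Always, $H_q(G)\le H_{q_+}(G)\le H_q(G)+CNt^2\Delta$ for all $q\in I$.*
3. *For every $q\in I$, $P_q\big(|\hat q-q|>10/\sqrt{Nt}\big)\le1/10$.*

A probe estimates $q$ as accurately as about $Nt$ reconciled bits would, but its entropy varies over $I$ only as much as that of $Nt^2$ bits. Alice therefore compresses the cycle parities to their entropy at $q_+$, and the waste is governed by this smaller variation.

Put $\theta=\theta_r=\frac12+\frac3{4^r+2}$ and define

$$g_j=\frac{4^{r-j}-4}{4^r+2},\qquad\delta_j=1-\theta-g_j\quad(1\le j\le r-1),\qquad t_j=N^{-g_{j-1}/2}\quad(2\le j\le r-1).$$

Substitution gives $g_1=1-3\theta/2$, $g_{r-1}=0$ and $g_j=\frac12-\theta+g_{j-1}/4$. Hence

$$\delta_1=\theta/2,\qquad\delta_{r-1}=1-\theta,\qquad Nt_j^2N^{-\delta_{j-1}}=N^\theta,\qquad(Nt_j)^{-1/2}=N^{-\delta_j}.\tag{2}$$

For $2\le j\le r-1$ we have $0<g_{j-1}<1/4$ and $\delta_{j-1}>1/4$. Thus Lemma 3 applies with $t=t_j$ and $\Delta=22N^{-\delta_{j-1}}$. The protocol is as follows.

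*Step 0.* For a large constant $A$, let $\nu$ be the least odd integer above $A\log n$. Put $\kappa=A\sqrt{n\log n}$ and $N=\lfloor n/(rC\nu)\rfloor$. The parties apply a public random permutation and reserve disjoint blocks $B_1,\dots,B_{r-1}$ of $C\nu N$ positions each.

*Step 1 (round 1).* Alice discloses $k_1=\nu\lceil N^\theta\rceil$ bits of $B_1$. Bob's estimate is the fraction of errors among them.

*Step 2 (reply to round $j<r$).* Bob announces the multiple $\hat q_j$ of $1/n$ in $[a,b]$ that is nearest to his estimate. Both parties set
$$I_j=[\hat q_j-11N^{-\delta_j},\ \hat q_j+11N^{-\delta_j}]\cap[a,b].$$

*Step 3 (round $j$, for $2\le j\le r-1$).* With public coins, the parties draw $\nu$ independent probes for $(N,t_j,I_{j-1})$. They place the edges of the disjoint union $\Gamma_j$ of these probes on positions of $B_j$. Put $H_j^+=H_{\max I_{j-1}}(\Gamma_j)$. Alice sends $k_j=\lceil H_j^++2\kappa\rceil$ random parities of $S(\mathbf x)$.

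*Step 4.* Bob adds the same parities of $S(\mathbf y)$ and obtains those of $S_j=S(\mathbf e)$. He looks for a unique match in the list
$$\mathcal L_j=\big\{\sigma:\ P_{q'}(\sigma\mid\Gamma_j)\ge2^{-H_j^+-\kappa}\ \text{for some multiple } q' \text{ of } 1/n \text{ in } I_{j-1}\big\}.$$
His new estimate is the median of the $\nu$ probe estimates. He then replies as in Step 2.

*Step 5 (round $r$).* Put $w_+=n\max I_{r-1}+\kappa$. Let $\mathcal C$ be the set of patterns in $\{0,1\}^n$ that have weight at most $w_+$ and cycle parities $S_2,\dots,S_{r-1}$. In his last reply Bob also requests $k_r=\lceil\log|\mathcal C|+\kappa\rceil$ random parities of $\mathbf x$. He finds the unique matching pattern in $\mathcal C$ and adds it to $\mathbf y$.

Bob aborts if a required match is missing or is not unique. As in Ref. [4], Alice sends only parities and only Bob decodes.

**Theorem 1.** *For every fixed $r\ge2$, this $r$-round protocol is admissible, and each reply has $O(\log n)$ bits. Its excess and pointwise excess are*
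$$O\big(n^{\theta_r}(\log n)^{1-\theta_r}\big),\qquad\theta_r=\frac12+\frac3{4^r+2}.$$

## IV. Performance analysis

### A. Construction of the probes

Write $\rho=1-2q$ and $\rho_+=1-2q_+$. Let $G$ be the Erdős–Rényi graph $G(N,p)$ with $p=(1+t)/(N\rho_+^2)$, and put $\lambda=Np\rho^2$. Since $\Delta=o(t)$,

$$1+t\le\lambda\le1+2t\qquad\text{for all }q\in I.\tag{3}$$

This is the censored block model just above its Kesten–Stigum threshold $\lambda=1$. Estimating block-model parameters from cycle counts is due to Mossel, Neeman and Sly [12]; see Ref. [13] for labeled edges. Here we need cycles of polynomial length, and an explicit dependence on $t$.

**The estimator.** For each pair $f$ of vertices, set $\xi_f=(-1)^{e_f}$ if $f\in G$ and $\xi_f=0$ otherwise. These variables are independent, with mean $p\rho$ and second moment $p$.

Let $\ell=\lceil6t^{-1}\ln N\rceil$, and let $Z$ be the average of $\prod_{f\in\gamma}\xi_f$ over all $\ell$-cycles $\gamma$ of the complete graph. Then $Z$ is a function of $G$ and $S(\mathbf e)$, and $\mathbb EZ=(p\rho)^\ell$. For independent uniform $\ell$-cycles $\gamma,\gamma'$, viewed as edge sets, the binomial expansion gives

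$$\frac{\mathbb EZ^2}{(\mathbb EZ)^2}=\mathbb E\,(N/\lambda)^{|\gamma\cap\gamma'|}\le\mathbb E_\gamma\sum_{F\subset\gamma}(N/\lambda)^{|F|}\Pr(F\subset\gamma').\tag{4}$$

Put $\lambda'=\lambda(1-\ell/N)$. As $\ell/N=o(t)$, we have $\lambda'\ge1+t/2$. In Eq. (4), the empty set contributes 1. The set $F=\gamma$ contributes at most $2\ell\lambda'^{-\ell}\le2\ell N^{-2}$.

Every other $F$ consists of $k\ge1$ vertex-disjoint paths with $j$ edges in total. Generate $\gamma'$ by a uniform injection of $\mathbb Z_\ell$ into the vertex set. Each path has at most $2\ell$ placements along $\mathbb Z_\ell$, and a placement of all the paths prescribes $j+k\le\ell$ values of the injection. Therefore
$$\Pr(F\subset\gamma')\le(2\ell)^k(N-\ell)^{-j-k}.$$

Such an $F$ is specified, in $k!$ orders, by the starting points of its paths on $\gamma$ and their lengths. These sets thus contribute at most

$$\sum_{k\ge1}\frac1{k!}\Big(\frac{2\ell^2}{N-\ell}\sum_{i\ge1}\lambda'^{-i}\Big)^k\le\exp\Big(\frac{5\ell^2}{Nt}\Big)-1.$$

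Since $\ell^2/(Nt)\to0$, we obtain $\operatorname{Var}Z/(\mathbb EZ)^2\le7\ell^2/(Nt)$. By Chebyshev's inequality, $|Z/\mathbb EZ-1|\le10\ell/\sqrt{Nt}$ except with probability $0.07$.

Define $\hat q=\frac12\big(1-\max(Z,0)^{1/\ell}/p\big)$. The inequality $|(1+z)^{1/\ell}-1|\le2|z|/\ell$, valid for $|z|\le1/2$, gives

$$P_q\big(|\hat q-q|>10/\sqrt{Nt}\big)\le0.07.\tag{5}$$

**The entropy.** Fix a graph $G$. Give its vertices independent uniform bits $z_v$, and put $O_f=z_u\oplus z_v\oplus e_f$ for each edge $f=uv$. Given $S(\mathbf e)$, the string $O$ is uniform among the strings with those cycle parities. Hence $H(O)=H_q(G)+\text{const}$, where the constant does not depend on $q$.

Temporarily give each edge its own parameter $\rho_f$. Let $O_{-f}$ denote the observations on the other edges, and put $\beta_f=\mathbb E[(-1)^{z_u\oplus z_v}\mid O_{-f}]$. Then
$$H(O)=H(O_{-f})+\mathbb E\,h\Big(\frac{1-\rho_f\beta_f}2\Big).$$
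Neither the law of $O_{-f}$ nor $\beta_f$ depends on $\rho_f$. Differentiating and summing over the edges gives

$$0\le\frac{dH_q(G)}{dq}=\frac2{\ln2}\sum_{f\in G}\mathbb E\big[\beta_f\operatorname{artanh}(\rho\beta_f)\big]\le\frac{2}{(1-\rho^2)\ln2}\sum_{f\in G}\mathbb E\beta_f^2.\tag{6}$$

We use the information-percolation bound of Abbe and Boix-Adserà [14]; see also Ref. [15]. For observations of this form on any graph, it states that $\mathbb E\big[\mathbb E[(-1)^{z_u\oplus z_v}\mid O]^2\big]$ is at most the probability that $u$ and $v$ are connected when each edge is retained independently with probability $\rho^2$. Apply it to $G-f$ and average over $G$. This gives

$$\mathbb E\sum_{f\in G}\beta_f^2\le\frac{N^2p}2\,\Pr\big(1\leftrightarrow2\text{ in }G(N,\lambda/N)\big).\tag{7}$$

The connection probability is $O(t^2)$. This is a standard estimate, and we include a proof. Let $\pi_i$ be the probability that a self-avoiding path with $i$ edges starts at a given vertex. Decompose according to the first edge and use the Harris inequality [16]. Together with Eq. (3), this gives
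$$\pi_i\le1-(1-\lambda\pi_{i-1}/N)^{N}\le1-e^{-(1+3t)\pi_{i-1}}.$$
Since $1-e^{-y}\le y/(1+y/2)$ for $y\ge0$, it follows that
$$\frac1{\pi_i}\ge\frac1{(1+3t)\pi_{i-1}}+\frac12.$$
For $k=\lceil1/t\rceil$ we get $1/\pi_k\ge\frac k2(1+3t)^{-k}$, so $\pi_k=O(t)$.

Vertices 1 and 2 are joined by a path of length at most $2k$ with probability at most $2k\lambda^{2k}/N=O(1/(Nt))$, which is $O(t^2)$. If they are connected only by longer paths, then edge-disjoint paths of length $k$ start at the two vertices. By the van den Berg–Kesten inequality [16], this has probability at most $\pi_k^2=O(t^2)$.

As $Np=O(1)$, integrating Eq. (6) over $I$ and using Eq. (7) yields

$$\mathbb E\big[H_{q_+}(G)-H_{q_-}(G)\big]=O(Nt^2\Delta).\tag{8}$$

**Proof of Lemma 3.** Condition $G$ on the event that neither its number of edges nor the nonnegative difference in Eq. (8) exceeds 20 times its mean. By Markov's inequality this event has probability at least $9/10$. Property 1 follows, and Property 2 follows from the monotonicity in Eq. (6). Conditioning raises the probability in Eq. (5) to at most $0.07/0.9<1/10$, which is Property 3. ∎

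### B. Proof of Theorem 1

The run depends only on $\mathbf e$ and the coins, and $L=O(n)$ always. By Lemma 1, it suffices to work under $P_q$ with $q$ a multiple of $1/n$. For large $A$, each of the $O(r)$ exceptional events below has probability $O(n^{-c-3})$, and we exclude all of them.

*Round 1.* By Hoeffding's inequality, the estimate is within $10N^{-\theta/2}$ of $q$ except with probability $2e^{-200\nu}$. Rounding adds at most $1/n$, so $q\in I_1$.

*Round $j$, for $2\le j\le r-1$.* Condition on the earlier rounds and suppose that $q\in I_{j-1}$. The errors in $B_j$ are independent of those rounds.

Fix $\Gamma_j$. Flipping one bit of $\mathbf e$ maps the patterns with parities $S(\mathbf e)$ bijectively onto the patterns with the new parities. It changes the probability of each by a factor of at most $(1-a)/a$. So $-\log P_q(S_j\mid\Gamma_j)$ has bounded differences, and McDiarmid's inequality gives

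$$\big|-\log P_q(S_j\mid\Gamma_j)-H_q(\Gamma_j)\big|\le\kappa.\tag{9}$$

Entropy is additive over the $\nu$ probes. Lemma 3 and Eq. (2) therefore give

$$0\le H_j^+-H_q(\Gamma_j)=O(\nu N^\theta).\tag{10}$$

Equations (9) and (10) imply that $S_j\in\mathcal L_j$. Also $|\mathcal L_j|\le(n+1)2^{H_j^++\kappa}$, so a false match has probability at most $(n+1)2^{-\kappa}$. Thus Bob recovers $S_j$. The same two equations give

$$k_j+\log P_q(S_j\mid\Gamma_j)\le3\kappa+1+O(\nu N^\theta).\tag{11}$$

Now average over $\Gamma_j$ as well. The $\nu$ probe estimates computed from the true $S_j$ are independent. By Eq. (2), each is within $10N^{-\delta_j}$ of $q$ with probability at least $9/10$. Their median has this accuracy except with probability $e^{-8\nu/25}$. Hence $q\in I_j$.

*Round $r$.* By Hoeffding's inequality, $\mathbf e$ has weight at most $nq+\kappa\le w_+$, so $\mathbf e\in\mathcal C$. A false match has probability at most $2^{-\kappa}$, and Bob outputs $\mathbf x$.

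It remains to bound $|\mathcal C|$. Every pattern in $\mathcal C$ has probability at least
$$2^{-nh(q)}\Big(\frac q{1-q}\Big)^{w_+-nq}.$$
By Eq. (2), $w_+-nq\le22nN^{\theta-1}+\kappa=O(\nu N^\theta+\kappa)$. Regard the graphs and the values $S_j$ as fixed. Since the graphs occupy disjoint positions, $\mathcal C$ has total probability at most $\prod_{j=2}^{r-1}P_q(S_j\mid\Gamma_j)$. Consequently

$$k_r\le nh(q)+\sum_{j=2}^{r-1}\log P_q(S_j\mid\Gamma_j)+O(\nu N^\theta+\kappa).\tag{12}$$

Add Eq. (12), the bounds (11), the sample size $k_1$ and the $O(\log n)$ bits of feedback. The log-probabilities cancel, which leaves
$$L\le nh(q)+O(\nu N^\theta+\kappa).$$
Finally, $\nu N^\theta=\Theta(n^\theta(\log n)^{1-\theta})$, and this dominates $\kappa$ because $\theta>1/2$. ∎

### C. Optimality in two rounds

**Theorem 2.** *Every admissible two-round protocol, with arbitrary messages and unlimited computation, has excess $\Omega(n^{2/3}(\log n)^{1/3})$. By Proposition 1, the optimal excess is therefore $\Theta(n^{2/3}(\log n)^{1/3})$.*

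We use an inequality of Hadar, Liu, Polyanskiy and Shayevitz [17], which builds on Ref. [18]. Let $(U,V)$ consist of independent pairs of uniform bits with correlation $\eta$. Let $\Pi$ be the transcript of an interactive protocol with private randomness between the holders of $U$ and $V$. Then

$$D\big(P^\eta_{U\Pi}\,\|\,P^0_{U\Pi}\big)\le\eta^2I(\Pi;U,V),\tag{13}$$

where the mutual information is computed at correlation $\eta$.

The idea of shifting the correlation by shared randomness also comes from Ref. [17]. The additional step here is to apply Eq. (13) to a less noisy copy of Bob's key. Alice's first message, which may have length of order $n$, is then charged only for its wasted part.

*Proof.* We may make all coins public, and we denote them by $R$. Write the messages as $M_1,F,M_2$, and let $W\ge0$ bound the excess.

*The wasted information.* Fano's inequality gives $H(\mathbf x\mid\mathbf y,R,M_1,F,M_2)\le2$. Since $F$ is a function of $(\mathbf y,R,M_1)$,
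$$nh(q)-2\le H(M_1\mid\mathbf y,R)+\mathbb E_q|M_2|.$$
Also $H(M_1\mid R)\le\mathbb E_q|M_1|$. Hence, for every $q\in[a,b]$,

$$I_q(M_1;\mathbf y\mid R)+\mathbb E_q|F|\le W+2.\tag{14}$$

*The length as a test.* With $s$ as in Lemma 2, put
$$W'=W+2s+2,\qquad q_1=\frac{a+b}2,\qquad q_2=q_1+\frac{2W'}{nh'(b)}.$$
If $q_2>b$, then $W=\Omega(n)$ and we are done. Otherwise $nh(q_2)\ge nh(q_1)+2W'$.

Under $P_{q_1}$, the variable $L_A-nh(q_1)+2s$ has mean at most $W+2s$. By Lemma 2, its negative part has mean at most $2\varepsilon n\le2$. Its positive part therefore has mean at most $W'$.

By Markov's inequality, the event $L_A\le nh(q_2)-2s$ has probability at least $1/2$ under $P_{q_1}$. By Lemma 2, it has probability at most $2\varepsilon$ under $P_{q_2}$. As $L_A$ is a function of $(\mathbf x,R,F)$, data processing gives

$$\mathcal D:=D\big(P_{q_1}^{\mathbf x,R,F}\,\|\,P_{q_2}^{\mathbf x,R,F}\big)\ge\tfrac12\log\frac1{2\varepsilon}-1.\tag{15}$$

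*An upper bound on $\mathcal D$.* Put $q_0=a$ and $\rho_i=1-2q_i$. Let $\mathbf y^0$ be $\mathbf x$ passed through BSC($a$). Let the set $T$ contain each position independently with probability $\rho_2/\rho_0$, and let $U$ be the restriction of $\mathbf y^0$ to the complement of $T$.

Define $\mathbf y$ to equal $\mathbf y^0$ on $T$. Off $T$, let it equal a noisy copy $V$ of $U$ with correlation $\eta$. The correlation between $\mathbf x$ and $\mathbf y$ is then $\rho_2+(\rho_0-\rho_2)\eta$. Thus $\eta=0$ gives $P_{q_2}$, while $P_{q_1}$ is obtained from

$$\eta=\frac{q_2-q_1}{q_2-a}\le\frac{4W'}{n(b-a)h'(b)}.$$

Condition on $B=(R,T,\mathbf y^0|_T)$. The string $U$ is still uniform. Its holder can sample $\mathbf x$ given $\mathbf y^0$ and send $M_1$, and the holder of $V$ can answer with $F$. So Eq. (13) applies with $\Pi=(M_1,F)$.

The conditional law of $\mathbf x$ given $(B,U,M_1,F)$ depends on neither $F$ nor $\eta$. Data processing therefore yields

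$$\mathcal D\le\eta^2\big(I(M_1;U\mid B)+H(F\mid M_1,B)\big)\le\eta^2\big(I(M_1;\mathbf y^0\mid R)+\mathbb E_{q_1}|F|\big)\le2\eta^2W'.$$

The last step uses Eq. (14) at $q=a$ and at $q=q_1$. Comparison with Eq. (15) gives $W'^3=\Omega(n^2\log n)$. Since $s=o(n^{2/3})$, the theorem follows. ∎

## V. Conclusion and outlook

For a fixed number of rounds, blind protocols with preset increments have a worst-case efficiency bounded away from 1. The protocol presented here achieves
$$f=1+O\big((n/\log n)^{-1/2+3/(4^r+2)}\big),$$
whatever the positions of the errors. The gap between its excess exponent and the value $1/2$ for a known QBER decays as $4^{-r}$, compared with $2^{-r}$ for stagewise reconciliation. For two rounds we have determined the optimal excess up to a constant factor, and polar codes attain it in polynomial time.

The results are asymptotic, and we claim no gain at the frame lengths used in current devices. Two questions remain open. The first is whether $\theta_r$ is optimal for $r\ge3$, where we have no matching converse. The second is whether an exponent below $\varphi_r$ can be reached in polynomial time, since Steps 3–5 of Sec. III rely on exhaustive computation.
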